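\documentclass[prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{$R^2$--Inflation with a Dynamical Dilaton, and the Role of a Broken $U(1)$ in Stabilizing the Sgoldstino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
In no-scale $\alpha$-Starobinsky models, the string dilaton is known to remove the tachyonic mass of the sgoldstino for $\alpha>2/3$, provided the dilaton is held fixed. We remove this assumption. We first show that gauging one combination of the dilaton shift and the R-symmetry stabilizes both fields, with no change in the K\"ahler potential or superpotential and no new chiral field. The inflationary trajectory is then locally stable for $\alpha\geq1/3$, the full range allowed by the axion of the inflaton multiplet. For $\alpha\geq 2/3$ it is also stable against arbitrarily large displacements of the sgoldstino. We then derive the effective potential, to all orders in the sgoldstino, for a general heavy supersymmetric dilaton sector. A neutral sgoldstino becomes tachyonic again, however large the dilaton mass. A sgoldstino charged under an anomalous $U(1)$ of heterotic type is instead much heavier than the Hubble scale, and is stable against large displacements for all $\alpha\geq1/3$. The predictions for $n_s$ and $r$ are preserved.
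\end{abstract}

\maketitle

\section{Introduction}

The Starobinsky model~\cite{Staro} is among the simplest theories of inflation, and its supersymmetric version is a no-scale supergravity with two chiral fields~\cite{Cecotti}. One of them, $T$, contains the inflaton. The other, $C$, contains the goldstino during inflation, and its scalar component, the sgoldstino, is tachyonic on the plateau. The usual remedies are a quartic term in the K\"ahler potential~\cite{KL13,ENO} or the constraint $C^2=0$~\cite{ADFS}.

The string dilaton $S$ offers an alternative, first seen in a heterotic model~\cite{ANR} and developed by Antoniadis, Nanopoulos and Olive~\cite{ANO}. The term $-\ln(S+\bar S)$ in the K\"ahler potential makes $m_C^2$ positive in $\alpha$-Starobinsky models with $\alpha>2/3$. This mechanism has since been used for $F(R)$ supergravity~\cite{AMN} and in studies of reheating~\cite{AENOV}. In all of these works, $S$ is held fixed by assumption. Several questions therefore remain.

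\begin{itemize}
\item The first is whether the dilaton and the sgoldstino can be stabilized together, in a locally supersymmetric action with the tree-level K\"ahler potential. Ref.~\cite{ANO} notes that adding a function of $S$ to the superpotential fails. It proposes either a soft mass for the dilaton, or a supersymmetric stabilization at a higher scale.

\item The second is whether the positive $m_C^2$ found at fixed $S$ survives such a stabilization. This is not automatic, since the effect comes from the F-term of the field that is being stabilized.

\item The third concerns the size of the mass. At fixed $S$, one has $m_C\simeq H$ in the $R^2$ theory, so that its decoupling is marginal~\cite{AMN}. In the string model the sgoldstino becomes a flat direction on the plateau~\cite{ANR}.

\item The last is whether stability extends beyond small fluctuations of $C$, and to the range $1/3\leq\alpha\leq2/3$.
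\end{itemize}

We answer these questions in the effective supergravity. The essential ingredient is a massive vector multiplet under which $C$ is charged. We give two constructions that contain one. The first has only the chiral fields $S,T,C$, and is treated exactly. The second uses an ordinary anomalous $U(1)$ and gaugino condensation, and is treated in the limit of a heavy dilaton. We also show that, in this limit, a neutral sgoldstino loses the whole dilaton contribution to its mass.

Several of our tools are known. The dependence of the sgoldstino mass on the K\"ahler curvature and on the slope of the potential appears in~\cite{Covi,KLR}. That heavy chiral multiplets lower this mass, while heavy vector multiplets raise it, was shown for supersymmetry-breaking vacua in~\cite{GRS,BS1,BS2}. K\"ahler corrections from a heavy $U(1)$ were studied in~\cite{ADM} and applied to inflation in~\cite{ACIK}. Gauging the dilaton shift as an R-symmetry was used to obtain de Sitter vacua in~\cite{VZ,AK}, and a gauging of the same kind, with the inflaton in the vector multiplet, underlies the models of~\cite{FKLP}. In~\cite{ADEH}, the heterotic dilaton was stabilized during inflation by non-perturbative corrections to its K\"ahler potential, which we do not need. What is new here is the simultaneous stabilization of $S$ and $C$ in the models of~\cite{ANO}, along the whole trajectory and to all orders in $C$, together with the resulting ranges of $\alpha$.

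In Section~\ref{sec:2}, we write the scalar potential in a form that covers all of the models considered. The minimal construction is given in Section~\ref{sec:3}. In Section~\ref{sec:4}, we treat a general supersymmetric dilaton sector, and apply the result to a neutral goldstino and to the anomalous $U(1)$. Scales and observables are discussed in Section~\ref{sec:5}, and Section~\ref{sec:6} contains our conclusions.

\section{No-scale inflation and the string dilaton}
\label{sec:2}

\subsection{The inflaton sector}

We set $M_P=1$ and write $t=T+\bar T$ and $s=S+\bar S$. We consider two classes of K\"ahler potentials,
\begin{align}
{\rm (A)}\qquad K_I&=-N\ln\left(t-|C|^2\right), & u&\equiv|C|^2/t\,,\label{KA}\\
{\rm (B)}\qquad K_I&=-2\ln t-N\ln\left(1-|C|^2/N\right), & u&\equiv|C|^2/N\,,\label{KB}
\end{align}
with $0\leq u<1$. Class (A) contains the $\alpha$-Starobinsky models, with $N=3\alpha$, and the $R^2$ theory is $N=3$. Class (B) with $N=2$ is the string model of~\cite{ANR,ANO}, where $C$ is called $z$. The superpotential is $CF(T)$. The function $F$ is proportional to a mass scale $M$ and has at most simple zeros, but is otherwise arbitrary.

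In both classes,
\be
\mu\equiv1+C\partial_CK_I=1+\frac{Nu}{1-u}\geq1\,,
\label{mu}
\ee
and the canonically normalized sgoldstino $c$ near the origin satisfies $|c|^2=Nu$. We also define, at $C=0$,
\be
V_0(T)=e^{K_I}K_I^{C\bar C}|F|^2\,,\qquad
\epsilon_T=K_I^{T\bar T}\left|\partial_T\ln V_0\right|^2 .
\ee
Thus $V_0$ is the inflaton potential without the dilaton, and $\epsilon_T$ is its first slow-roll parameter. At a zero of $F$, the product $\epsilon_TV_0$ is finite and positive.

The Starobinsky choices are $F=\sqrt\alpha M(T-\frac12)(2T)^{(N-3)/2}$ in class (A)~\cite{KLRoest,ANO} and $F=M(T-\frac12)$ in class (B). With $v=2\,{\rm Im}\,T$, they give
\be
V_0^{(A)}=\frac{M^2}{12}\,\frac{(t-1)^2+v^2}{t^2}\left(1+\frac{v^2}{t^2}\right)^{\frac{N-3}{2}},\qquad
V_0^{(B)}=\frac{M^2}{4}\,\frac{(t-1)^2+v^2}{t^2}\,.
\label{V0}
\ee
The second expression increases with $v^2$. For the first,
\be
\frac{\partial\ln V_0^{(A)}}{\partial(v^2)}=\frac1{(t-1)^2+v^2}+\frac{N-3}{2(t^2+v^2)}\,,
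\label{axion}
\ee
which is positive for all $v$ if $N\geq1$ and $t>1/2$. Smaller values of $t$ are not reached after inflation, since $V_0$ is back at its plateau height at $t=1/2$. On the plateau, the axion has $m_{{\rm Im}T}^2=2(1-1/N)V$ in class (A) and $2V$ in class (B).\footnote{All masses refer to the curvature of the potential in canonically normalized fields. The motion of the inflaton adds terms that vanish on the plateau.} For $\alpha<1/3$ it is tachyonic, as noted in~\cite{ANO}. No mechanism that leaves the shape of $V_0$ unchanged can therefore go below $\alpha=1/3$ in this family.

\subsection{The scalar potential}

The potential is $V=V_F+V_D$, with
\be
V_F=e^K\left(K^{I\bar J}D_IW\,\overline{D_JW}-3|W|^2\right),\qquad
V_D=\frac12({\rm Re}f)^{-1\,ab}\,\cD_a\cD_b\,.
\ee
For an abelian gauge transformation with Killing vector $k_a$, which leaves $K$ invariant and under which $W$ has charge $\xi_a$, one has $\cD_a=\xi_a-ik_a^I\partial_IK$.

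Let us add further chiral fields $Z^i$, including the dilaton, and take
\be
K=K_I+K_h(Z,\bar Z)\,,\qquad W_I=CF(T)\,h(Z)\,.
\label{KW}
\ee
We define
\be
P=e^{K_h}|h|^2\,,\qquad \rho=K_h^{i\bar\jmath}\,\partial_i\ln P\,\partial_{\bar\jmath}\ln P\,.
\ee
For $W=W_I$, the F-terms of the $Z^i$ contribute $\rho\,e^K|W|^2$ to the potential, and the full result is
\be
V_F=P\,V_0\,J_\rho\,,\qquad
J_\rho=\frac{1-2u+(N-1)^2u^2+Nu\,(\rho-1+\kappa\,\epsilon_T)}{(1-u)^N}\,,
\label{master}
\ee
where $\kappa=1-u$ in class (A) and $\kappa=1$ in class (B).

To derive Eq.~\eqref{master}, note first that $e^K|W|^2=PV_0\,Nu/(1-u)^N$ in both classes, so that it suffices to take $\rho=1$. In class (A), set $x=|C|^2$, $Y=t-x$ and $L=F'/F$. The inverse metric acts on a covector $p$ as $(Y^2|p_T|^2+Y|p_C+\bar Cp_T|^2)/N$, and therefore
\begin{align}
V_F&=\frac{P|F|^2}{NY^N}\left[x\,|YL-N|^2+Y|1+xL|^2-2Nx\right]\nonumber\\
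&=\frac{P|F|^2t}{NY^N}\left[1-2u+(N-1)^2u^2+u(1-u)\,|tL-N+1|^2\right].
\end{align}
This is Eq.~\eqref{master}, because $V_0=|F|^2t^{1-N}/N$ and $\epsilon_T=|tL-N+1|^2/N$. In class (B), the metric is diagonal, with $K^{C\bar C}=(1-u)^2$ and $D_CW=\mu Fh$. The numerator of $J_1$ is then $[1+(N-1)u]^2+Nu\,\epsilon_T-2Nu$, as required.

\subsection{The origin of the sgoldstino mass}

Expanding around $C=0$ gives
\be
\mu=1+|c|^2+\dots\,,\qquad J_\rho=1+\left(\rho+\epsilon_T-\frac2N\right)|c|^2+\dots\,,
\label{expand}
\ee
so that the F-terms produce $m_C^2=(\rho+\epsilon_T-2/N)V_F$, in agreement with~\cite{KLR}. The tree-level dilaton has $P=1/s$ and $\rho=1$. This reproduces the masses found in~\cite{ANO} and the condition $\alpha>2/3$.

However, $\rho$ is also the slow-roll parameter in the $Z$ directions. The positive contribution to $m_C^2$ is thus the square of the force that drives the dilaton to infinity. If that force is cancelled by a choice of $h(S)$, then $\rho=0$ and the tachyon returns. We next balance it with a D-term.

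\section{Stabilization by gauging the dilaton shift}
\label{sec:3}

We keep the theory of~\cite{ANO},
\be
K=-\ln s+K_I\,,\qquad W=CF(T)\,.
\ee
It has an R-symmetry that rotates $C$, and a shift symmetry of ${\rm Im}\,S$. Gauging either one alone gives a D-term that cannot vanish. We gauge instead the combination
\be
C\to e^{i\theta}C\,,\qquad S\to S+is_0\theta\,,\qquad s_0>0\,.
\ee
The superpotential has unit charge, and
\be
\cD=\mu-\sigma\,,\qquad \sigma\equiv s_0/s\,.
\ee
The dilaton axion is absorbed by the gauge boson.

For the gauge kinetic function, we take
\be
f=\frac1{g^2}\left(1-p+\frac{2pS}{s_0}\right),\qquad -\frac12\leq p\leq1\,.
\ee
The coefficient $p$ is fixed by Green--Schwarz cancellation of the cubic anomaly, and depends on the fermion spectrum~\cite{EFK,AGK}. Our range includes a constant $f$, small anomalies of either sign, and $f\propto S$. With $U=V_0/s_0$, the exact potential is
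\be
V=\sigma\,UJ_1+\Lambda(\sigma)(\mu-\sigma)^2\,,\qquad
\Lambda(\sigma)=\frac{g^2}{2(1-p+p/\sigma)}\,.
\label{Vmin}
\ee
We assume only that $U<g^2/48$ along the trajectory. Since $U\sim10^{-10}$, this holds for $g\gtrsim10^{-4}$.

We will need the logarithmic derivative
\be
\gamma\equiv\frac{\sigma\Lambda'}{\Lambda}=\frac{p}{p+(1-p)\sigma}\,,\qquad
-\frac45\leq\gamma\leq1\quad\text{for}\quad\sigma\geq\frac34\,.
\label{gamma}
\ee

Consider first $C=0$, where $V=\sigma U+\Lambda(1-\sigma)^2$. For $\sigma>1$, this exceeds its value at $\sigma=1$. For $3/4\leq\sigma\leq1$, we have $\zeta\equiv(1-\sigma)/\sigma\leq1/3$ and $\Lambda\geq3g^2/8$, and
\begin{align}
V_\sigma&=U-\Lambda\,(1-\sigma)(2-\gamma\zeta)\,,\label{Vs}\\
V_{\sigma\sigma}&=\Lambda\left[2-4\gamma\zeta-2\gamma(1-\gamma)\zeta^2\right]\geq\frac{11}{18}\Lambda\,.
\end{align}
Moreover, $V_\sigma(1)=U\geq0$ and $V_\sigma(3/4)\leq U-5g^2/32<0$. There is therefore a unique minimum $\sigma_*$ in the region $\sigma\geq3/4$. The canonical dilaton is $\ln\sigma/\sqrt2$, so that $m_S^2=2\sigma^2V_{\sigma\sigma}$, and we obtain
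\be
0\leq1-\sigma_*\leq\frac{8U}{5g^2}\,,\qquad m_S^2>\frac{g^2}4\,.
\label{dilaton}
\ee

The value $V_*$ of the potential at this minimum satisfies $V_*\leq U$ and $dV_*/dU=\sigma_*$, and hence
\be
V_*=U-\frac{U^2}{2g^2}+{\cal O}\!\left(\frac{U^3}{g^4}\right).
\label{Vstar}
\ee
For $p=0$, the first two terms are exact. At $F=0$, there is a supersymmetric Minkowski vacuum with $s=s_0$, in which the dilaton belongs to a vector multiplet of mass $\sqrt2\,g$.

To include the sgoldstino, we change variables to $\chi=\sigma/\mu$. Equation~\eqref{Vmin} becomes
\be
V=\chi\,(\mu J_1)\,U+\mu^2\Lambda(\mu\chi)\,(1-\chi)^2\,.
\label{scaled}
\ee
This depends on $C$ only through $|C|^2$, so that $C$ does not mix with the other fields at the origin. Since $V$ is stationary in $\chi$, the mass can be read off at fixed $\chi=\sigma_*$. Using Eqs.~\eqref{expand} and \eqref{gamma}, we find the exact expression
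\be
m_C^2=\left(2-\frac2N+\epsilon_T\right)V_F+(2+\gamma)\,V_D\,,
\label{mCmin}
\ee
where $V_F=\sigma_*U$ and $V_D=\Lambda(1-\sigma_*)^2$.

This is positive for every $N\geq1$ and every $F$, both during inflation and in the vacuum. Compared with the result at fixed $S$, the mass-squared has gained approximately $V_F$. The dilaton F-term is still present, and the D-term that balances the force on the dilaton adds an equal amount.

Equation~\eqref{scaled} also controls large displacements. For $N\geq2$, we have $1-2u+(N-1)^2u^2\geq(1-u)^2$ and $\mu\geq1/(1-u)$, so that
\be
\mu J_1U\geq(1-u)^{1-N}\,U+Nu\,\kappa\,\epsilon_TU\geq U\,,
\ee
and the last inequality is strict unless $C=0$. By Eq.~\eqref{gamma}, $\sigma^2\Lambda(\sigma)$ is increasing for $\sigma\geq3/4$, which gives $\mu^2\Lambda(\mu\chi)\geq\Lambda(\chi)$ for $\chi\geq3/4$. It follows that
\be
V\geq\chi U+\Lambda(\chi)(1-\chi)^2\geq V_*\,,\qquad \chi\geq\frac34\,,
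\label{global}
\ee
with $V=V_*$ only at $C=0$ and $\sigma=\sigma_*$. For the potentials~\eqref{V0}, setting ${\rm Im}\,T=0$ lowers $U$ further, by Eq.~\eqref{axion}.

It remains to consider $\chi\leq3/4$. If $p\leq0$, then $\Lambda\geq g^2/3$ wherever ${\rm Re}f>0$. Since $J_1\geq0$, we have $V\geq g^2/48>V_*$ throughout this region. If $p>0$, the potential vanishes at infinite $s$, as is usual for the dilaton. This limit is separated from the trajectory by the surface $\chi=3/4$, on which $V\geq3g^2/128$.

We can summarize these results as follows.

\emph{At fixed ${\rm Re}\,T$, the Starobinsky trajectory is a strict local minimum in all other physical scalars for $N\geq1$, that is, for $\alpha\geq1/3$. For $N\geq2$, which includes the $R^2$ theory and the string model, it is the absolute minimum in the region $\chi\geq3/4$. If in addition $p\leq0$, it is the absolute minimum over the whole field space.}

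Both thresholds are sharp in class (A). Below $N=1$, the axion is unstable, and so is $C$. For $N<2$, the numerator of $J_1$ tends to $N(N-2)<0$ as $u\to1$, so that $V$ is unbounded below along $\sigma=\mu$ whenever $F\neq0$.

Near the trajectory, $V_D\simeq\frac12g^2\ln^2(s/s_0)$. The gauging thus provides a locally supersymmetric origin for a dilaton mass term of the type suggested in~\cite{ANO}. It does require a constant Fayet--Iliopoulos term, which is not supplied by the perturbative heterotic string. We therefore turn to more general dilaton sectors.

\section{Generalization to a wider class of dilaton sectors}
\label{sec:4}

\subsection{The effective potential}

We keep the K\"ahler potential in Eq.~\eqref{KW}, and take
\be
W=W_h(Z)+CF(T)\,h(Z)\,.
\ee
The gauge group is a product of any number of $U(1)$ factors, possibly none. It acts on the $Z^i$ with Killing vectors $k_a$ that leave $K_h$ invariant. The field $C$ has charges $q_a$, and $T$ is neutral, so that
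\be
\cD_a=\cD^h_a+q_a(\mu-1)\,,\qquad \cD_a^h=\xi_a-ik_a^i\partial_iK_h\,.
\ee

We assume that the dilaton sector has a supersymmetric Minkowski vacuum $Z_0$, with no massless multiplet:
\begin{itemize}
\item at $Z_0$, we have $W_h=\partial_iW_h=\cD_a^h=0$ and $h\neq0$;
\item the vectors $k_a$ are linearly independent at $Z_0$, and span the kernel of $\partial_i\partial_jW_h$.
\end{itemize}
This sector is independent of $M$, and ${\rm Re}f>0$. The limit of a heavy dilaton is then the limit of small $M$.

Apart from $\cD^h_a=0$, these conditions are holomorphic and gauge covariant. They therefore hold along the complexified gauge orbit of $Z_0$. We move along this orbit by $dZ=-ik_a\,d\lambda^a$, with real $\lambda^a$. Since $h$ has charges $\xi_a-q_a$,
\be
k_a^i\partial_i\ln P=i\left(\cD^h_a-q_a\right),\qquad
\frac{\partial\cD_a^h}{\partial\lambda^b}=2G_{ab}\,,\qquad
G_{ab}\equiv(K_h)_{i\bar\jmath}\,k_a^i\,\bar k_b^{\bar\jmath}\,.
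\label{orbit}
\ee
The matrix $G$ is real, because the group is abelian, and it is positive definite. The equations $\cD_a=0$ thus define a curve $Z(\mu)$ on the orbit, with $Z(1)=Z_0$, at least for $\mu$ near 1. Along this curve, we define
\be
Q(\mu)=q_a\,(G^{-1})^{ab}\,q_b\,.
\ee
There, $\cD_a^h-q_a=-\mu q_a$ and $d\lambda^a/d\mu=-\frac12(G^{-1})^{ab}q_b$. Equation~\eqref{orbit} then gives
\be
k_a^i\partial_i\ln P=-i\mu q_a\,,\qquad \frac{d\ln P}{d\mu}=\mu\,Q\,.
\label{dlnP}
\ee

We now minimize over the $Z^i$ at fixed $T$ and $C$. Write $Z=Z(\mu)+\eta$, and fix the gauge by taking $\eta$ in a slice transverse to the real gauge orbit. The superpotential $W_h$ is of order $\eta^2$. Up to terms of third order in $\eta$ and $M$,
\be
V=e^K\left[\left\|W_{h,ij}\,\eta^j+D_iW_I\right\|^2+K_I^{A\bar B}D_AW_I\overline{D_BW_I}-3|W_I|^2\right]+\frac12({\rm Re}f)^{-1\,ab}\cD_a\cD_b\,,
\label{quad}
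\ee
where $A,B\in\{T,C\}$ and the norm is taken with the inverse metric of $K_h$. All coefficients are evaluated at $Z(\mu)$, and $\cD_a$ is linearized in $\eta$.

The linear map $\eta\mapsto(W_{h,ij}\eta^j,\cD_a)$ is injective on the slice. Indeed, a vector in its kernel is a complex combination of the $k_a$, and Eq.~\eqref{orbit} forces the coefficients to be real, so that it is pure gauge. By counting dimensions, the image consists of all covectors that annihilate the $k_a$, together with arbitrary values of the $\cD_a$.

The quadratic form~\eqref{quad} is therefore positive definite in $\eta$. At its minimum, the D-terms vanish, and only the projection of $D_iW_I$ on the gauge directions remains. By Eq.~\eqref{dlnP}, the squared norm of this projection is
\be
(G^{-1})^{ab}\,\left(k_a^iD_iW_I\right)\overline{\left(k_b^jD_jW_I\right)}=\mu^2Q\,|W_I|^2\,.
\ee
In other words, $\rho$ is replaced by $\mu^2Q$ in Eq.~\eqref{master}.

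Since the Hessian in $\eta$ is non-degenerate, the implicit function theorem gives an exact local minimum with $\eta={\cal O}(M)$, depending smoothly on $M$, $T$ and $C$. Writing $U=P(Z_0)V_0$ and integrating Eq.~\eqref{dlnP}, we obtain the potential at this minimum,
\be
V_{\rm eff}=U\,\exp\left(\int_1^\mu\nu\,Q(\nu)\,d\nu\right)J_{\mu^2Q(\mu)}+{\cal O}(M^3)\,.
\label{Veff}
\ee
The error estimate holds uniformly, together with derivatives, on compact sets of $(T,C)$ on which $Z(\mu)$ exists. Thus the whole dilaton sector enters through the single function $Q(\mu)$.

Expanding with Eq.~\eqref{expand}, and writing $Q_0=Q(1)$, we find
\be
m_C^2=\left(2Q_0-\frac2N+\epsilon_T\right)U+{\cal O}(M^3)\,.
\label{mCgen}
\ee
The combination $2Q_0-2/N$ agrees with the known expression for the sgoldstino mass in the presence of heavy vector multiplets~\cite{GRS,BS2}. \emph{For a sufficiently heavy dilaton sector, the sgoldstino is stable on the plateau if $Q_0>1/N$, and unstable if $Q_0<1/N$.}

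As a check, the model of Section~\ref{sec:3} has $q=1$ and $G=\sigma^2=\mu^2$. Equation~\eqref{Veff} then gives $V_{\rm eff}=\mu J_1U$, which is Eq.~\eqref{scaled} at $\chi=1$.

\subsection{A neutral goldstino}

If $q_a=0$, or if there is no gauge field, then $Q=0$ and $V_{\rm eff}=UJ_0+{\cal O}(M^3)$. This is the potential of the theory \emph{without} a dilaton, as one would expect from supersymmetric decoupling~\cite{BWW}. On the plateau, where $U\simeq3H^2$,
\be
m_C^2\simeq-\frac{6H^2}{N}\,.
\ee
The dilaton shifts by a small amount proportional to $CF$, and this shift cancels the F-term that was responsible for the positive mass. The shift decreases as the dilaton is made heavier, but the cancellation remains complete.

Consequently, the two-step procedure proposed in~\cite{ANO} cannot work for a neutral goldstino within this class of dilaton sectors. This applies to the three-field theory derived in~\cite{ANR}, where $z$ is a gauge singlet, and gives $m_z^2\simeq-3H^2$.

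\subsection{The anomalous $U(1)$}

Chiral heterotic vacua typically contain an anomalous $U(1)$ under which the dilaton shifts. Its D-term is cancelled by the expectation value of a charged field $\Phi$~\cite{DSW}, and in~\cite{ANR} expectation values of this kind generate the inflation scale. We consider the transformation
\be
\Phi\to e^{i\theta}\Phi\,,\qquad S\to S+i\delta\,\theta\,,\qquad C\to e^{-in\theta}C\,,
\ee
with $\delta>0$ and $n\geq1$. This is an ordinary gauge symmetry, with no constant Fayet--Iliopoulos term. We take
\be
K_h=-\ln s+|\Phi|^2\,,\qquad W=W_h(\hat S)+\Phi^n\,CF(T)\,,\qquad \hat S=S-\delta\ln\Phi\,.
\label{het}
\ee

The invariant $e^{-a\hat S}=\Phi^{a\delta}e^{-aS}$ has the form of a gaugino condensate in the presence of the anomalous $U(1)$~\cite{BD}. We only require $W_h=W_h'=0$ and $W_h''\neq0$ at some point $\hat S_0$. An example is the Kallosh--Linde racetrack~\cite{KL04},
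\be
W_h=w_0+Ae^{-a\hat S}-Be^{-b\hat S}\,,\qquad e^{-(a-b)\hat S_0}=\frac{bB}{aA}\,,
\ee
with $a\neq b$ and with $w_0$ chosen to cancel the vacuum energy. The kernel of $\partial_i\partial_jW_h$ is the gauge direction $d\hat S=0$, as required.

On the orbit $\hat S=\hat S_0$, we have $s=2\,{\rm Re}\,\hat S_0+\delta\ln|\Phi|^2$, and the D-flatness condition is
\be
|\Phi|^2-\frac\delta s=n(\mu-1)\,.
\label{Dflat}
\ee
As $|\Phi|$ grows over the range where $s>0$, the left side increases from $-\infty$ to $+\infty$. Hence $Z(\mu)$ exists for every $\mu\geq1$, and $s$ increases with $\mu$.

In the vacuum, $|\Phi|^2=\delta/s_0\equiv\xi_0$, which is a loop factor in string models. We assume only that $\xi_0(1+\xi_0)<1$. Since $G=|\Phi|^2+\delta^2/s^2$, Eq.~\eqref{mCgen} gives
\be
m_C^2=\left(\frac{2n^2}{\xi_0(1+\xi_0)}-\frac2N+\epsilon_T\right)U+{\cal O}(M^3)\,,
\label{mChet}
\ee
and the leading term is positive for all $N\geq1$.

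To treat large displacements, we use Eq.~\eqref{Dflat} and $s\geq s_0$ to obtain
\be
G\leq\xi_0(1+\xi_0)+n(\mu-1)\leq n\mu\,,\qquad\text{so that}\qquad \mu Q\geq n\geq1\,.
\ee
The exponential in Eq.~\eqref{Veff} is then at least $e^{\mu-1}\geq\mu$, and $\rho=\mu^2Q\geq\mu$. For $N\geq1$, the numerator of $J_\rho$, without its non-negative $\epsilon_T$ term, is at least
\be
1-2u+Nu(\mu-1)\geq1-2u+\frac{u^2}{1-u}=\frac{(1-u)^3+u^3}{1-u}\,.
\ee
Both $\mu$ and $(1-u)^{-N}$ are at least $1/(1-u)$. The leading term of Eq.~\eqref{Veff} therefore satisfies
\be
V_{\rm eff}\geq U\left[1+\frac{u^3}{(1-u)^3}\right]+Nu\,\kappa\,\epsilon_TU\,,\qquad 0\leq u<1\,.
\ee

Together with Eqs.~\eqref{axion} and \eqref{mChet}, this gives the following result.

\emph{For every $N\geq1$, and at leading order in $M$, the Starobinsky trajectory is the unique and non-degenerate absolute minimum of $V_{\rm eff}$ over $C$ and ${\rm Im}\,T$ at fixed ${\rm Re}\,T$.}

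Because the minimum is non-degenerate, it persists for sufficiently small $M$ on any compact range of the fields, with a displacement of order $M$. In particular, the unbounded direction found in Section~\ref{sec:3} for $1/3\leq\alpha<2/3$ is absent from the leading potential.

The endpoint $N=1$ is relevant for free-fermionic models. There, the untwisted fields $\varphi_A$ of one plane have the K\"ahler potential $-\ln(1-\sum|\varphi_A|^2+\frac14|\sum\varphi_A^2|^2)$~\cite{ANR}. Along a single charged field, the invariant $\sum\varphi_A^2$ vanishes. A charged untwisted goldstino thus belongs to class (B) with $N=1$, and is covered by our result.

\section{The scale of inflation, heavy masses and observables}
\label{sec:5}

Table~\ref{tab} compares the different cases. In the minimal construction, the sgoldstino and the axion of $T$ have squared masses $4H^2$ and $4H^2$ in the $R^2$ theory, and $3H^2$ and $6H^2$ in the string model. All exceed $9H^2/4$, so that their fluctuations decay as $a^{-3/2}$ outside the horizon, where $a$ is now the scale factor. With the anomalous $U(1)$ and $\xi_0=10^{-2}$, Eq.~\eqref{mChet} gives $m_C\simeq24\,nH$. The same small expectation value that suppresses the inflation scale by $\xi_0^{n/2}$ enhances $m_C/H$ by $\xi_0^{-1/2}$.

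\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccc}
Dilaton sector & $R^2$ theory & String model & Stable range\\
\hline
$S$ fixed by assumption~\cite{ANO} & $1$ & $3\epsilon_T$ & $\alpha>2/3$\\
Heavy and supersymmetric, $C$ neutral & $-2$ & $-3$ & none\\
Gauged dilaton shift & $4$ & $3$ & $\alpha\geq1/3$\\
Anomalous $U(1)$, $C$ charged & $6Q_0-2$ & $6Q_0-3$ & $\alpha\geq1/3$\\
\end{tabular}
\end{ruledtabular}
\caption{The ratio $m_C^2/H^2$ on the plateau, and the range of local stability in class (A). In the last row, $Q_0=n^2/[\xi_0(1+\xi_0)]$.}
\label{tab}
\end{table}

In both constructions, the inflaton potential is proportional to $V_0$ up to small corrections. By Eq.~\eqref{Vstar}, the relative correction in the minimal construction is $U/2g^2$. This is about $6\times10^{-5}$ for $g=10^{-3}$, and of order $10^{-10}$ for $g$ of order one. The single-field predictions computed in~\cite{ANO} for 55 e-folds therefore carry over: $n_s\simeq0.965$, with $r\simeq0.0035$ in the $R^2$ theory and $r\simeq0.0024$ in the string model.

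The two constructions differ at large inflaton values. The D-term of Section~\ref{sec:3} is independent of $T$ at $C=0$, and the bounds~\eqref{dilaton} hold on the entire plateau. A mass generated by $W_h$ is instead multiplied by $e^{K_I/2}$, and falls as $t^{-N/2}$ in class (A) and as $t^{-1}$ in class (B). This is why Eq.~\eqref{Veff} is stated on compact sets.

At horizon exit, $t_*\simeq80$ in the $R^2$ theory and $t_*\simeq115$ in the string model. For the dilaton to be heavy at that time, its vacuum mass must be well above $700H$ and $115H$, respectively. For a racetrack, this calls for a high condensation scale.

\section{Conclusions}
\label{sec:6}

The mechanism of Ref.~\cite{ANO} stabilizes the sgoldstino through the F-term of a dilaton that is assumed to be fixed. We have made the dilaton dynamical, and found that the outcome depends on the charge of the goldstino. If it is neutral, a heavy supersymmetric dilaton sector of the type defined in Section~\ref{sec:4} restores the original tachyon. If it is charged under a massive vector multiplet, with $Q_0>1/N$, the dilaton and the sgoldstino are stabilized together.

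In the minimal construction, the K\"ahler potential, the superpotential and the chiral fields are those of~\cite{ANO}. The dilaton is fixed along the whole trajectory and in a supersymmetric Minkowski vacuum. The range of stability grows from $\alpha>2/3$ to the optimal $\alpha\geq1/3$, and for $\alpha\geq2/3$ the trajectory is a minimum to all orders in $C$. With an anomalous $U(1)$, the latter property extends to all $\alpha\geq1/3$ in the heavy dilaton limit, and the sgoldstino is far above the Hubble scale.

These are results about the classical effective supergravity, and we have not constructed a string vacuum that realizes them. Coupling the minimal construction to the Standard Model requires R-charges that satisfy the mixed anomaly conditions~\cite{AGK}. A heterotic realization of Eq.~\eqref{het} requires a charged goldstino, a kinetic term for $\Phi$ that is independent of $T$, and a sufficiently large dilaton mass. Dilaton sectors that break supersymmetry at or above the Hubble scale lie outside our analysis. Among the heavy supersymmetric sectors considered here, the charge of the goldstino is a necessary condition, and it can be checked directly from the massless spectrum of a candidate model.

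\end{document}
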